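# Straight Skeletons of Cubic Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barequet, Eppstein, Goodrich, and Vaxman showed that the straight skeleton of a simple polyhedron with $n$ vertices can have superquadratic complexity, namely $\Omega(n^2\alpha^2(n))$. Their argument rests on the realization of nonlinear Davenport–Schinzel sequences by line segments. We give an elementary proof that needs no external result and yields the stronger bound $\Omega(n^3)$. The polyhedron is a cube with evenly spaced dents of two shapes, and its wavefront is given by one formula. The bound holds however the ambiguities of three-dimensional offsetting are resolved.

## 1 Introduction

Let the sides of a polygon move inward at unit speed, each staying parallel to itself. The paths of the vertices form the *straight skeleton* [1]. The same recipe applies to a polyhedron: the moving faces form a *wavefront*, each face sweeps out a cell, and the walls between the cells make up the skeleton. Unlike the medial axis, this structure is piecewise linear.

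How large can it be? Barequet *et al.* [3] proved an $O(n^2)$ bound for orthogonal polyhedra with $n$ vertices. They separated general polyhedra from orthogonal ones by showing that the skeleton of a simple polyhedron has worst-case complexity $\Omega(n^2\alpha^2(n))$, where $\alpha$ is the inverse Ackermann function. This lower bound, Theorem 6 in the arXiv version of [3], is the subject of the present paper.

### 1.1 Related Prior Work

Held [6] gave a quadratic lower bound, which holds already for convex polyhedra. Another quadratic example, for the medial axis, is Erickson's "iron maiden pizza box" [4], in which two families of spikes make a single pair of faces share quadratically many sheets.

The only superquadratic argument we know of is the proof sketch in [3]. It tunes the speeds of a family of wedges so that a cross-section of the wavefront becomes a prescribed upper envelope of segments. It takes an envelope of complexity $\Omega(n\alpha(n))$ from Wiernik and Sharir [9], and then lets two such wavefronts collide at right angles. The whole gain over $n^2$ comes from [9]. Shor simplified that construction (see [8]), but it remains an Ackermann-type double induction. We keep two ideas from [3]: sharp wedges move fast, and perpendicular families cross often. Each layer of our example also resembles Erickson's box.

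Offsetting a nonconvex polyhedron can be ambiguous [3, 5]. Rules for continuing the wavefront are given in [3] and by Aurenhammer and Walzl [2], who study the possible continuations in the arrangement of offset planes at a vertex. We use that viewpoint too. Our key event resembles the wedge-and-tabletop example of [3], although in our case only one outcome is possible. Lemma 1 is a form of the known max–min representation of piecewise-linear functions [7], and we include its short proof.

### 1.2 Our Results

- We construct simple polyhedra with $n$ vertices whose straight skeletons have $\Omega(n^3)$ vertices. This implies the lower bound of [3].
- We show that, until these vertices appear, the wavefront has only one possible evolution. The bound is therefore independent of the rule used to resolve ambiguities.

The idea is as follows. A sharp horizontal wedge, or *blade*, crosses the polyhedron much faster than its faces move. When it runs past a pillar with a slot in its far side, it emerges with a long gap in it. A row of $\Theta(n)$ pillars thus cuts a stack of $\Theta(n)$ blades into $\Theta(n^2)$ strips. Two such stacks, interleaved at right angles, form a woodpile with $\Theta(n^3)$ crossings, and every crossing yields a skeleton vertex.

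## 2 General Polyhedra

### 2.1 Definition

Let $P$ be a polyhedron. We identify each face plane with its signed distance function $h$, positive on the inner side of the face. At time $t$ the face lies in the plane $h=t$. An offset process is recorded by the time $T(q)$ at which it sweeps the point $q\in P$, so the offset polyhedron at time $t$ is $\{T\ge t\}$.

An affine function $h$ is *active* at $p$ for a piecewise-linear function $G$ if every neighborhood of $p$ contains a nonempty open set on which $G=h$. The points at which $h$ is active form a closed set. We use only two properties of the offset process.

- **Continuity.** The function $T\ge 0$ is continuous and vanishes exactly on $\partial P$. It has finitely many linear pieces, each given by a face plane.
- **Locality.** Let $h$ be active for $T$ at $p$. If $T(p)=0$, then $h$ belongs to a face containing $p$. If $T(p)>0$, then $h$ is also active at points $q$ arbitrarily near $p$ with $T(q)<T(p)$.

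In words, the wavefront does not jump, and no face appears out of nothing. The rules of [2, 3] are of this kind, since they handle an event by reconnecting the faces that meet there.

The *cell* of $h$ is the set on which $h$ is active for $T$, and the *straight skeleton* is the complex formed by the walls between cells. (Adding seams between coplanar faces only refines it.) In particular, if four cells have exactly one point in common, that point is a vertex of the skeleton.

### 2.2 Patterns

Given a finite set $\Sigma$ of affine functions, the *pattern* of a point $q$ at time $t$ is
$$\Sigma(q,t)=\{h\in\Sigma : h(q)\ge t\}.$$
We call $(q,t)$ *free* for $G$ if $G(q)\ge t$, and *swept* otherwise.

**Lemma 1.** *Let $G:\mathbb R^3\to\mathbb R$ be continuous and piecewise linear. Suppose that $G(p)\ne s$, or that $\Sigma$ contains every function active for $G$ at $p$. Then, in a small ball around $(p,s)\in\mathbb R^4$, the pattern determines whether a point is free or swept. Among the patterns occurring there, supersets of free patterns are free and subsets of swept patterns are swept.*

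*Proof.* If $G(p)\ne s$, a small ball is entirely free or entirely swept. Otherwise, choose the ball so that all pieces of $G$ in it belong to $\Sigma$. Walk along a segment from a free point $(q,t)$ to a swept point $(q',t')$. Just after its last zero, the function $G-t$ equals $h-t$ for some $h\in\Sigma$. This affine function decreases through zero along the segment, so $h(q)\ge t$ and $h(q')<t'$. Hence $\Sigma(q,t)\not\subseteq\Sigma(q',t')$. ∎

## 3 Woodpile Polyhedra

### 3.1 Construction

Let the $x$-, $y$-, and $z$-axes point east, north, and up. Fix $m\ge1$, put $L=10m+10$, and let $\theta$ be the acute angle with $\cot(\theta/2)=5L$. The indices $i,j,k$ range over $-m,\dots,m$. For $0\le t\le1$, define:

$$
\begin{array}{ll}
\text{the cube } C(t): & |x|,|y|,|z|\le 4L-t;\\[3pt]
\text{the blade } B_i(t): & z-10i+1<t,\quad (x+3L)\sin\theta-(z-10i+1)\cos\theta<t,\quad |y|<L+t;\\[3pt]
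\text{the pillar } D_j(t): & |x+2L|+|y-10j|<3+\sqrt2\,t,\quad z<L+t;\\[3pt]
\text{the slot } S_j(t): & x+2L\ge t,\quad |y-10j|\le 2-t.
\end{array}
$$

All bounding planes move at unit speed. The blades and pillars grow, while the cube and the slots shrink. Let $\rho$ be the rotation $(x,y,z)\mapsto(y,x,-z)$, and set
$$
R(t)=\Big(\bigcup_i B_i(t)\cup\bigcup_j D_j(t)\Big)\setminus\bigcup_j S_j(t),
\qquad
Q(t)=C(t)\setminus\big(R(t)\cup\rho R(t)\big).
$$
Our polyhedron is $P=Q(0)$. We will show that $Q(t)$ is its offset at time $t$; see Figure 1.

```
:::::::::::::::::::::::::::::::::::|
:::::::::/\::::::::  strip  :::::::|
::::::::/##\:::::::::::::::::::::::|
:::::::/##+-o----------------------+
::::::<###|          slot               --> east
:::::::\##+-o----------------------+
::::::::\##/:::::::::::::::::::::::|
:::::::::\/::::::::  strip  :::::::|
:::::::::::::::::::::::::::::::::::|
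```
**Fig. 1.** Top view of a blade (`:`) that has passed a slotted pillar (`#`). The lips are marked `o`, and the cutting edge is on the right.

*Blades.* The top and bottom planes of $B_i(t)$ meet in its *cutting edge*, at $x=-3L+5Lt$. This edge moves east at speed $5L$ and does not touch the cube's walls. Since $\theta<2/(5L)$, the part of the blade in the cube satisfies $10i-3<z<10i-1+t$. The blade meets only the west wall.

*Pillars.* A pillar stands on the floor and ends above all the blades and below the ceiling. Its cross-section is a diamond of radius less than 5. The slot starts strictly inside the diamond and removes its east corner, leaving a heptagon. Five of the seven vertical edges lie on the boundary of the diamond: the west, north, and south *corners*, and the two *lips* of the slot. These edges move east at speed at most $1+\sqrt2<5L$.

*Separation.* In the cube, $\rho B_{-i}(t)$ satisfies $10i+1-t<z<10i+3$. The rotated pillars satisfy $y<-2L+5$, whereas the unrotated blades and pillars satisfy $|y|<L+1$. Applying $\rho$ gives the same separation with the roles exchanged. So for $t<1$, within the cube, the closed blades and pillars are disjoint from all the rotated ones.

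At time 0 the blades have not yet reached the pillars. Thus $P$ is a cube with disjoint prismatic dents, each attached to one wall along a disk. It is homeomorphic to a ball and has
$$n=8+2(6+14)(2m+1)=40(2m+1)+8$$
vertices, all of degree three.

The set $Q(t)$ is built by unions and intersections from halfspaces $\{h\ge t\}$, where each $h$ is a signed distance function. Replacing unions by maxima and intersections by minima gives a continuous piecewise-linear function $F$ on $\mathbb R^3$ with $Q(t)=\{F\ge t\}$. Along each face of $P$, the plane of that face is active for $F$.

### 3.2 Absence of Ambiguity

Before time 1, the moving surface has just one kind of event.

**Lemma 2.** *Let $F(p)=s$ with $0\le s<1$. Up to the symmetry $\rho$, one of the following holds.*

*(a) The planes active for $F$ at $p$ have linearly independent normals.*

*(b) At time $s$, a cutting edge crosses a corner or a lip at $p$. Only the four planes through these two edges can be active at $p$.*

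*Proof.* By separation, we may assume that $p$ avoids the closures of the rotated blades and pillars. If $p$ is in no closed blade, or is in an open pillar, the blades do not affect $Q$ near $(p,s)$. What remains is a cube with heptagonal prisms on its floor, so (a) holds.

Suppose that $p$ is in a closed blade but in no closed pillar. It lies on at most one side of a blade or slot, whose normal is parallel to the $y$-axis. It also lies on at most two of the blade's top, the blade's bottom, and the west wall, whose normals are pairwise independent and lie in the $xz$-plane. Again (a) holds.

Finally, suppose that $p$ is in a closed blade and on the boundary of a pillar. The possible planes are the blade's top and bottom and one vertical plane, or two vertical planes at a corner or lip. The normals of these vertical planes have nonzero $y$-components, so any three of the normals are independent. Thus (a) holds unless four planes pass through $p$, which is (b). ∎

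**Lemma 3.** *Every offset process of $P$ satisfies $\{T\ge t\}=Q(t)$ for $0\le t\le1$. Hence $T=F$ at all points of $P$ where $F<1$.*

*Proof.* Extend $T$ continuously by setting $T=F$ outside $P$. Let $s\in[0,1]$ be largest such that $\{T\ge t\}=\{F\ge t\}$ for all $t\le s$. It exists because equality holds for $t\le0$ and is preserved under increasing limits of $t$. Note that $T=F$ on the open set $\{T<s\}$.

Suppose that $s<1$, and fix $p\in P$. We show that near $(p,s)$ the same points are free for $T$ as for $F$. Since $P$ is compact, this contradicts the choice of $s$.

If $F(p)=s$, let $\Sigma$ be the set of planes named in Lemma 2. Otherwise let $\Sigma=\emptyset$, which we count as case (a). If $T(p)=s$, then $F(p)=s$ and every plane active for $T$ at $p$ is in $\Sigma$. For $s=0$ this follows from the first half of locality. For $s>0$, the second half makes such a plane active at points of $\{T<s\}$ arbitrarily near $p$, and there $T=F$.

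Lemma 1 therefore applies to both $T$ and $F$ in a ball $N$ around $(p,s)$. The two agree at all times up to $s$, so they classify alike every pattern that occurs in $N$ at time $s$. It remains to consider the other patterns that occur after time $s$. In case (a) there are none, because independent planes through $p$ realize all patterns.

In case (b), the two vertical planes $u,v$ define four quadrants. The *east* quadrant lies to the east of their common edge, the *west* quadrant lies to the west of it, and the other two extend to both sides. The two blade planes define four wedges: *above*, *below*, *inside*, and *ahead of* the blade. A pattern is a choice of a quadrant and a wedge, and the inside patterns are the subsets of $\{u,v\}$.

Every vertical line meets the wedges above and below. It meets the inside wedge if it is west of the cutting edge, and the wedge ahead otherwise. At time $s$ both edges pass through $p$, so all patterns occur in $N$ except possibly (west, ahead) and (east, inside). The first does not occur after time $s$, because the cutting edge outruns the vertical edge. The second is decided by Lemma 1:

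- **At a corner,** the quadrant $\{u,v\}$ is opposite the pillar and is not the east quadrant. So the pattern $\{u,v\}$ occurs at time $s$. It is swept, since it lies in the blade and away from the slots. Its subset (east, inside) is therefore swept for both $T$ and $F$.
- **At a lip,** let $u$ be the side of the slot. The east quadrant lies in the slot and outside the diamond, so (east, inside) is the pattern $\{u,v\}$. The pattern $\{u\}$ occurs at time $s$. It is free, since it lies in the slot. Its superset $\{u,v\}$ is therefore free for both $T$ and $F$.

Thus $T$ and $F$ classify all points of $N$ alike. ∎

### 3.3 A Combinatorial Lower Bound

At time 1, the strips of $B_i$ touch the perpendicular strips of $\rho B_{-i}$. We count one corner of each crossing.

**Theorem 1.** *The straight skeleton of a simple polyhedron with at most $n$ vertices has $\Omega(n^3)$ vertices in the worst case, however ambiguities are resolved. In particular, its worst-case complexity is $\Omega(n^2\alpha^2(n))$.*

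*Proof.* Take the polyhedron $P$ above and the point $p=(10k+1,\,10j+1,\,10i)$. Write nearby points as $q=p+(X,Y,Z)$. Near $(p,1)$, the only constraints of $R(t)$ that matter are the top of $B_i$ and the north side of $S_j$. So $q\in R(t)$ exactly when $1+Z<t$ and $1-Y<t$. Symmetrically, $q\in\rho R(t)$ exactly when $1-Z<t$ and $1-X<t$. By Lemma 3, near $p$,
$$
T=\max(1+Z,\,1-Y)\ \text{ on } \{Z<0<Y\},\qquad
T=\max(1-Z,\,1-X)\ \text{ on } \{Z>0,\ X>0\}.
$$
Hence the four functions $1+Z$, $1-Z$, $1-X$, and $1-Y$ are all active for $T$ at $p$. They are equal only at $p$, so $p$ is the unique common point of their cells, and is a vertex of the skeleton.

Distinct triples $(i,j,k)$ give distinct points. A polyhedron with $40(2m+1)+8$ vertices therefore has at least $(2m+1)^3$ skeleton vertices. Taking the largest $m$ with $40(2m+1)+8\le n$ proves the theorem. ∎
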